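\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\bset}{\mathcal{B}}

\title{Low-Diameter Tree Packing from Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chuzhoy, Parter and Tan proved that an $n$-vertex $k$-edge-connected graph of diameter $D$ has $\floor{k/2}$ spanning trees of diameter $O((101k\ln n)^D)$ that together use each edge at most twice. We give a proof that fits on one page. It combines the Tutte--Nash-Williams theorem with one application of Hall's theorem for each level of a breadth-first search tree. The proof is deterministic, and it lowers the diameter bound to $2(3k)^D$.

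Their other two upper bounds also have short proofs. Random sampling in place of Hall's theorem gives $\Omega(k/\log n)$ edge-disjoint spanning trees of diameter $O(k^D)$, where the earlier bound was $O(k^{D(D+1)/2})$. When every two vertices are joined by $k$ edge-disjoint paths of length at most $D$, a greedy algorithm finds $k$ spanning trees of diameter $O(D\log n)$ with congestion $O(\log n)$, without linear programming or randomness.
\end{abstract}

\section{Introduction}

By the theorem of Tutte \cite{Tut61} and Nash-Williams \cite{NW61}, a $k$-edge-connected graph has $\floor{k/2}$ edge-disjoint spanning trees. A network can broadcast along all of them at once, but the time this takes depends on their diameters, and the theorem does not control these. It is therefore useful to have a \emph{tree packing}, that is, a collection of spanning trees, in which all diameters are small. The \emph{congestion} of a packing is the largest number of its trees that share an edge.

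Chuzhoy, Parter and Tan \cite{CPT20} were the first to bound the diameters of such trees in terms of the diameter $D$ of the graph. Their main theorem provides $\floor{k/2}$ trees with congestion $2$ and diameter $O((101k\ln n)^D)$, and they show that an exponential dependence on $D$ cannot be avoided. Their construction is easy to state: take the Tutte--Nash-Williams trees, and deal out the edges of a breadth-first search (BFS) tree among them at random. The work is in the analysis. It fixes a consistent system of shortest paths, shows that each long path of the system meets a sampled edge or a higher level, and builds an auxiliary graph on the higher levels. It then proves by an extremal argument that this graph is connected, recurses on it, and translates the resulting distances back.

Kogan and Parter \cite{KP21} later analyzed a related sampling process, also level by level, using special walks in a layered auxiliary graph. Chandra et al.\ \cite{CCDGL24} and Lee et al.\ \cite{LLTW26} pack trees into simple graphs with diameter bounded in terms of $n/\delta$, where $\delta$ is the minimum degree. Their bounds are of a different kind and do not imply the theorem above. We know of no other proof of it, which leads to the following question.
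\begin{quote}
\emph{Is there a direct argument for low-diameter tree packing, and are the randomness and the factor $(\ln n)^D$ needed?}
\end{quote}
We give a direct argument, and it needs neither.

\subsection{Our Results}

Graphs are unweighted, have $n\ge 2$ vertices, and may have parallel edges. An algorithm is \emph{efficient} if it runs in polynomial time. Our first two results assume only that the radius is at most $D$, which holds whenever the diameter is at most $D$.

\paragraph{Packing with Congestion Two.}
The following is our main result. It implies Theorem~1.1 of \cite{CPT20}, since $2(3k)^D\le(101k\ln n)^D$.

\begin{theorem}\label{thm:main}
Every $k$-edge-connected graph of radius at most $D$ has a packing of $\floor{k/2}$ spanning trees with congestion at most $2$, in which each tree has diameter less than $2(3k)^D$. An efficient deterministic algorithm finds such a packing.
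\end{theorem}

For fixed $D$, the order $k^D$ is optimal among graphs of radius at most $D$. Indeed, when $16D$ divides $k$, the graph constructed in \cite[Theorem 5.1]{CPT20} is $k$-edge-connected, has a spanning tree of depth $D$, and forces diameter at least $\frac14(k/8D)^D$ on every such packing.

From \cite{CPT20} we keep the plan of sharing a BFS tree among the Tutte--Nash-Williams trees, starting from its deepest level. The simplification comes from the induction hypothesis. We track only \emph{how far a vertex can be from the top $j$ levels}, measured in the graph that is being built. This graph always contains a spanning tree, so there is no auxiliary graph and no connectivity to prove. To gain one level, each graph needs one BFS edge in each of a family of disjoint balls, and Hall's theorem meets all these demands at once.

\paragraph{Edge-Disjoint Packing.}
The same induction handles random sampling. It gives Theorem~1.2 of \cite{CPT20} with $k^D$ in place of $k^{D(D+1)/2}$.

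\begin{theorem}\label{thm:disjoint}
Given an $n$-vertex $k$-edge-connected graph of radius at most $D$ with $k\ge 40\ln n$, an efficient randomized algorithm finds $\floor{k/(40\ln n)}$ edge-disjoint spanning trees. With probability $1-O(n^{-2})$, all of them have diameter less than $2k^D$.
\end{theorem}

The original proof runs a second induction on top of a generalization of the first. We replace it by the standard device of exposing the random edges in two rounds. The union of a random subgraph and a randomly sampled BFS tree, which this device produces, already appears in \cite[Claim 7.2]{CPT20}, where it is used for packings that are not edge-disjoint.

\paragraph{Packing in $(k,D)$-Connected Graphs.}
A graph is \emph{$(k,D)$-connected} if any two of its vertices are joined by $k$ edge-disjoint paths with at most $D$ edges each. Our last result is a deterministic form of Theorem~1.4 of \cite{CPT20}.

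\begin{theorem}\label{thm:kD}
Given an $n$-vertex $(k,D)$-connected graph with $k\le n$, an efficient deterministic algorithm finds a packing of $k$ spanning trees with congestion at most $7\log n$, in which each tree has diameter at most $4D\log n$.
\end{theorem}

The original proof uses the prefix decomposition theorem of Chuzhoy and Khanna \cite{CK08}, the ellipsoid method, local search and randomized rounding. Ours retains the idea of joining prefixes of the given short paths, and is otherwise assembled from familiar greedy techniques. Merging clusters along light paths with few edges is due to Marathe et al.\ \cite{MRS98}; see also \cite{HH24}. The harmonic sum and the disjoint neighborhoods behind it come from the analysis of greedy Steiner trees \cite{IW91,AA93}. Exponential edge weights are a standard tool for packing \cite{PST95}. Ghaffari \cite{Gha15} and Fischer and Parter \cite{FP23} applied them to shallow trees, measuring their output against a good packing that is assumed to exist. Lemma~\ref{lem:pair} lets us work from $(k,D)$-connectivity alone.

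\subsection{Open Problems}

Can the trees of Theorem~\ref{thm:main} be made edge-disjoint, at the price of a constant factor in their number? Also, if $D$ denotes the diameter and not the radius, the lower bound of \cite{CPT20} has exponent about $D/2$, while our upper bound has exponent $D$. We do not know which is correct.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the classical results that we use. Sections~\ref{sec:main}, \ref{sec:disjoint} and~\ref{sec:kD} prove Theorems~\ref{thm:main}, \ref{thm:disjoint} and~\ref{thm:kD}, respectively. None of the proofs relies on a result of \cite{CPT20}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for $\log_2$. The \emph{ball} of radius $\rho$ around a vertex $v$ of a graph $H$ is
\[B_H(v,\rho)=\{x\in V(H)\mid \dist_H(v,x)<\rho\}.\]
Note that the inequality is strict; $\rho$ will always be a positive integer. A vertex set $U$ is \emph{$d$-dense} in $H$ if every ball of radius $d$ meets $U$. Adding edges to $H$ preserves this property.

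In a tree $T$ with root $r$, the \emph{level} of a vertex is its distance from $r$. We denote by $V_j$ the set of vertices of level $j$, and by $V_{\le j}$ the set of those of level at most $j$. The \emph{parent edge} of a vertex $u\ne r$ is the first edge on its path to $r$, so different vertices have different parent edges. Finally, $G[p]$ is the random spanning subgraph of $G$ that keeps each edge independently with probability $p$.

We use three classical theorems. The third is needed only in Section~\ref{sec:disjoint}.

\begin{theorem}[Tutte \cite{Tut61}, Nash-Williams \cite{NW61}; see \cite{RT85} for an algorithm]\label{thm:NW}
A $k$-edge-connected graph has $\floor{k/2}$ edge-disjoint spanning trees, and they can be found efficiently and deterministically.
\end{theorem}

\begin{theorem}[Hall \cite{Hal35}]\label{thm:Hall}
Consider a finite list of finite sets in which, for every $s$, any $s$ of the sets cover at least $s$ elements. Then one can pick an element from each set so that all picked elements are distinct. They can be found by computing a bipartite matching.
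\end{theorem}

\begin{theorem}[Karger {\cite[Theorem 2.1]{Kar99}}, special case]\label{thm:Karger}
If $G$ is an $n$-vertex $k$-edge-connected graph and $(20\ln n)/k\le q\le1$, then $G[q]$ is connected with probability $1-O(n^{-3})$.
\end{theorem}

\section{Packing with Congestion Two: Proof of Theorem~\ref{thm:main}}\label{sec:main}

We show that one shallow tree can be shared among any number of connected graphs.

\begin{theorem}\label{thm:share}
Let $T$ be a tree of depth $D$ with root $r$, and let $H_1,\ldots,H_t$ be connected graphs on the vertex set $V(T)$. One can find, efficiently and deterministically, disjoint sets $R_1,\ldots,R_t\subseteq E(T)$ such that in each graph $H_i\cup R_i$, every vertex is at distance less than $(6t)^D$ from $r$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, assume that $k\ge2$ and let $t=\floor{k/2}$. Let $H_1,\ldots,H_t$ be the trees of Theorem~\ref{thm:NW}, and let $T$ be a BFS tree of depth at most $D$, with root $r$. Apply Theorem~\ref{thm:share}, and output a BFS tree of each $H_i\cup R_i$, rooted at $r$. These trees have depth less than $(6t)^D\le(3k)^D$. An edge belongs to at most one $H_i$ and at most one $R_i$, so the congestion is at most $2$.

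The proof of Theorem~\ref{thm:share} needs one observation.

\begin{observation}\label{obs:balls}
Let $U$ be $d$-dense in a connected graph $H$, and let $m$ be a positive integer. Then every ball of radius $2md$, unless it is all of $V(H)$, contains at least $m$ vertices of $U$.
\end{observation}

\begin{proof}
Take a shortest path from the center of the ball to a vertex outside it, and mark the vertices at distances $0,2d,\ldots,2(m-1)d$ along this path. The $m$ balls of radius $d$ around the marked vertices are disjoint, lie inside the given ball, and each meet $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:share}]
Start with $G_i=H_i$ for all $i$. We perform rounds $j=D,D-1,\ldots,1$. In round $j$, the parent edge of each vertex of $V_j$ is added to at most one of the graphs $G_i$. We maintain the following invariant.
\begin{equation}\label{eq:inv}
\text{When $j$ rounds remain, $V_{\le j}$ is $(6t)^{D-j}$-dense in every $G_i$.}
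\end{equation}
This holds for $j=D$, because $V_{\le D}$ contains every vertex. For $j=0$ it proves the theorem, because $V_{\le0}=\{r\}$; we let $R_i$ be the set of edges given to $G_i$.

Consider round $j$, and put $d=(6t)^{D-j}$ and $\rho=2td$. Call a ball of radius $\rho$ in $G_i$ \emph{bad} if it misses $V_{\le j-1}$. For each $i$, greedily choose a maximal family $\bset_i$ of pairwise disjoint bad balls of $G_i$.

A bad ball does not contain $r$. By \eqref{eq:inv} and Observation~\ref{obs:balls}, it contains at least $t$ vertices of $V_{\le j}$, and these must lie in $V_j$. On the other hand, a vertex lies in at most $t$ chosen balls, one from each family. Hence any $s$ of the chosen balls cover at least $st/t=s$ vertices of $V_j$. (Balls from different families count as different.) By Hall's theorem, we can pick distinct vertices $u_B\in B\cap V_j$, one for each chosen ball $B$. For every $i$ and every $B\in\bset_i$, add the parent edge of $u_B$ to $G_i$.

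To check the invariant, fix $i$ and a vertex $v$, and consider the ball of radius $\rho$ around $v$ in $G_i$ at the start of the round. If it is not bad, then $v$ is already at distance less than $\rho$ from $V_{\le j-1}$. If it is bad, then by maximality it meets some $B\in\bset_i$. Going from $v$ to a common vertex, then to the center of $B$, and then to $u_B$ takes at most $3(\rho-1)$ steps. One further step, along the new edge, reaches $V_{j-1}$. In both cases the distance from $v$ to $V_{\le j-1}$ is now less than $3\rho=(6t)^{D-j+1}$, as required.

There are fewer than $n$ rounds, each consisting of breadth-first searches and one bipartite matching, so the algorithm is efficient.
\end{proof}

\section{Edge-Disjoint Packing: Proof of Theorem~\ref{thm:disjoint}}\label{sec:disjoint}

Here we bound distances in a random subgraph. The following theorem strengthens \cite[Theorem 4.1]{CPT20}.

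\begin{theorem}\label{thm:sample}
Let $G$ be an $n$-vertex $k$-edge-connected graph of radius at most $D$, and let $(40\ln n)/k\le p\le1$. With probability $1-O(n^{-3})$, the graph $G[p]$ is connected and has radius less than $(36\ln n/p)^D$.
\end{theorem}

To deduce Theorem~\ref{thm:disjoint}, let $t=\floor{k/(40\ln n)}$. If $k\ge n$, then any $t$ of the trees of Theorem~\ref{thm:NW} will do, since every spanning tree has diameter less than $n$. Otherwise, give each edge one of $t$ colors, uniformly and independently. Each color class is distributed as $G[1/t]$. As $t<n$, a union bound shows that with probability $1-O(n^{-2})$ every class is connected and has radius less than $(36t\ln n)^D\le k^D$. Output a BFS tree of each class, rooted at a center of that class. If some class is disconnected, output $t$ of the trees of Theorem~\ref{thm:NW} instead.

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
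Define $q\in[p/2,1]$ by $(1-q)^2=1-p$. Then $G[p]$ is distributed as $H\cup R$, where $H$ and $R$ are independent copies of $G[q]$. By Theorem~\ref{thm:Karger}, $H$ is connected with probability $1-O(n^{-3})$. Fix a connected outcome of $H$.

Let $T$ be a BFS tree of $G$ with root $r$ and depth $h\le D$, and let $m=\ceil{(5\ln n)/q}$, so that $m\le(12\ln n)/p$. For $0\le j\le h$, let $H^j$ consist of $H$ and those parent edges of vertices of level greater than $j$ that belong to $R$. Let $A_j$ be the event that $V_{\le j}$ is $(3m)^{h-j}$-dense in $H^j$. The event $A_h$ always holds.

For $j\ge 1$, reveal which parent edges of vertices of level greater than $j$ belong to $R$. This determines $H^j$. Suppose that $A_j$ holds, put $d=(3m)^{h-j}$, and consider a vertex $v$. By Observation~\ref{obs:balls}, the ball $B_{H^j}(v,2md)$ either meets $V_{\le j-1}$ or contains $m$ vertices of $V_j$. In the second case, we have not yet examined their $m$ parent edges, so one of these belongs to $R$ except with probability $(1-q)^m\le n^{-5}$. Apart from this exception, $v$ is at distance at most $2md<3md$ from $V_{\le j-1}$ in $H^{j-1}$.

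A union bound over $v$ gives $\Pr[A_{j-1}\text{ fails}\mid A_j]\le n^{-4}$. Since $h<n$, the event $A_0$ holds with probability at least $1-n^{-3}$. When it does, every vertex is at distance less than $(3m)^h\le(36\ln n/p)^D$ from $r$ in $H^0\subseteq H\cup R$.
\end{proof}

\section{Packing in $(k,D)$-Connected Graphs: Proof of Theorem~\ref{thm:kD}}\label{sec:kD}

Let $G$ be $(k,D)$-connected, with $k\le n$. A collection of $k$ paths uses at most $k$ edges between any given pair of vertices, so we may discard all further parallel copies. Thus we assume that $|E(G)|\le kn^2\le n^3$. Connectivity enters only through the following lemma, which we prove at the end of the section.

\begin{lemma}\label{lem:pair}
Give the edges of $G$ positive weights with sum $W$. In any set $S$ of $s\ge2$ vertices, some two distinct vertices are joined by a path that has at most $2D$ edges and weight at most $4W/(ks)$.
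\end{lemma}

\paragraph{The algorithm.}
Initially every edge has weight $1$. We build spanning subgraphs $G_1,\ldots,G_k$ one after another, and never reset the weights. To build $G_i$, start with no edges, and make every vertex a cluster with itself as the \emph{leader}. While at least two clusters remain, do the following.
\begin{enumerate}
\item Among the paths of $G$ that have at most $2D$ edges and join two distinct leaders, find a lightest one, $P$, by the Bellman--Ford algorithm.
\item Add $P$ to $G_i$, and double the weight of each edge of $P$.
\item Merge the clusters of the two ends of $P$. The leader of the larger cluster leads the union, with ties broken arbitrarily.
\end{enumerate}
Output a BFS tree of $G_i$, rooted at the last remaining leader.

\paragraph{Diameter.}
Whenever the leader of a vertex changes, its cluster at least doubles in size, and the new leader is within distance $2D$ of the old one in $G_i$. So every vertex is within distance $2D\log n$ of the last leader, and the tree has diameter at most $4D\log n$.

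\paragraph{Congestion.}
By Lemma~\ref{lem:pair}, a step performed with $s$ leaders multiplies the total weight by at most $1+4/(ks)$. The final total weight is therefore at most
\[n^3\prod_{s=2}^n\Big(1+\frac4{ks}\Big)^k\le n^3\exp\Big(4\sum_{s=2}^n\frac1s\Big)\le n^7.\]
An edge that lies in $c$ of the graphs $G_i$ has weight at least $2^c$, and so $c\le7\log n$. The algorithm performs $k(n-1)$ steps with integer weights bounded by $n^7$, so it is efficient. It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $\mu$ be the least weight of a path that has at most $2D$ edges and joins two distinct vertices of $S$. For each $u\in S$, take $k$ edge-disjoint paths, with at most $D$ edges each, from $u$ to another vertex of $S$. Each has weight at least $\mu$. Direct it away from $u$, and keep only its shortest prefix of weight at least $\mu/2$.

We claim that no two of these $ks$ prefixes traverse the same edge in the same direction. Prefixes that start at the same vertex are edge-disjoint. If prefixes starting at $u\ne u'$ both traverse an edge from $x$ to $y$, then each of them reaches $x$ with weight less than $\mu/2$. Together they contain a path from $u$ to $u'$ with at most $2D$ edges and weight less than $\mu$, a contradiction.

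Every edge thus lies on at most two prefixes. Summing their weights gives $ks\mu/2\le2W$.
\end{proof}

\end{document}
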